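\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\Err}{\mathsf{Err}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{DEF}[thm]{Definition}
\numberwithin{equation}{section}

\title{Recovering Hierarchical Communities by Low-Degree Polynomials: Each Level Costs a Factor of $\log n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the hierarchical stochastic block model on $n$ vertices, in which each community splits into $r$ subcommunities, down to depth $K$. All parameters, including the average degree, are constants. For every $K$ we identify an explicit region of parameters in which the polynomial degree needed to estimate the $k$-th level is $\Theta(\log^k n)$ for each $k\le K$, although a top-down algorithm recovers all levels accurately in polynomial time. Hence the hypothesis that degree $O(\log n)$ captures efficient estimation is false for stochastic block models with fixed parameters, and no fixed power of $\log n$ repairs it. A gap between degree $o(\log^2 n)$ and polynomial time already occurs with four communities.

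The lower bound rests on a dual certificate that is built one level at a time, and which remains small even when the coarser levels are above the Kesten--Stigum threshold. The matching upper bound counts recursively nested self-avoiding paths.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Community detection asks for a hidden partition of the vertices of a graph, given only its edges. Its standard testing ground is the stochastic block model (SBM). At constant average degree, efficient recovery is known above the Kesten--Stigum (KS) threshold \cite{DKMZ11,Mas14,MNS18}, and the main rigorous evidence for hardness below it comes from low-degree polynomials \cite{HS17,SW25}.

Such evidence relies on a working hypothesis: for natural high-dimensional problems, polynomials of degree $O(\log n)$ are at least as powerful as polynomial-time algorithms. See \cite[Section~3.2]{Wei25}. Hopkins's conjecture for testing \cite{Hop18} uses the slightly safer degree $(\log n)^{1+\Omega(1)}$. The logarithm is the number of power iterations needed to run a spectral method. However, many algorithms run one subroutine on the output of another, and composing polynomials multiplies their degrees. This raises the question of whether logarithmic degree is really enough, or whether some natural problems require the larger degree.

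In this paper we answer this question for the following classical model. Let $\G=\mathbb Z_r^K$, and for $x,y\in\G$ let $x\wedge y$ be the length of their longest common prefix.

\begin{DEF}[Hierarchical stochastic block model]
Fix integers $r\ge2$, $K\ge1$ and constants $0<p_0<p_1<\dots<p_K$. Draw labels $\sigma_1,\dots,\sigma_n$ independently and uniformly from $\G$. Given the labels, join each pair $u\ne v$ independently with probability $p_{\sigma_u\wedge\sigma_v}/n$, and let $A$ be the adjacency matrix. The level-$k$ partition is encoded by the matrix $X^{(k)}_{u,v}=\mathbf 1\{\sigma_u\wedge\sigma_v\ge k\}$.
\end{DEF}

For an estimator $f=f(A)$, define
\[
\Err_k(f)=r^k\,\E\big[(f-X^{(k)}_{1,2})^2\big],\qquad \Err_k^{\le D}=\inf_{\deg f\le D}\Err_k(f),
\]
where the infimum is over real polynomials in the entries of $A$. The zero estimator has error $1$. An estimator that is given only the partition at level $k-1$ has error at best $1-1/r$, so error $1-1/r$ represents no progress on level $k$. We measure the signal by
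\begin{equation}\label{eq-mu}
\mu_j=\sum_{l=j}^K(p_l-p_{l-1})r^{-l},\qquad \rho_j=\frac{\mu_j^2r^{j-1}}{p_0}\qquad(1\le j\le K).
\end{equation}
The $\mu_j$ are the nontrivial eigenvalues of the model, and $\mu_0=p_0+\mu_1$ is the average degree. If $p_K\le2p_0$, then up to a factor of $2$, $\rho_j$ is the KS ratio for splitting a known block of level $j-1$. Our main result is as follows.

\begin{thm}\label{MAIN-THM}
For every $K\ge1$ and $\epsilon>0$ there is $C=C(K,\epsilon)$ with the following property. Suppose that for some $\rho\ge C$,
\begin{equation}\label{eq-assumption}
p_K\le2p_0\qquad\mbox{and}\qquad\rho\le\rho_1,\dots,\rho_K\le2\rho<r .
\end{equation}
Then there are $c_1,c_2>0$, depending on the model, such that for each $1\le k\le K$:
\begin{enumerate}
\item[(1)] if $D\le c_1\log^kn$, then $\Err_k^{\le D}\ge1-1/r-o(1)$;
\item[(2)] if $D\ge c_2\log^kn$, then $\Err_k^{\le D}\le\epsilon+o(1)$;
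\item[(3)] a polynomial-time algorithm outputs a partition whose matrix $\widehat X^{(k)}$ satisfies $\Err_k(\widehat X^{(k)}_{1,2})\le\epsilon+o(1)$.
\end{enumerate}
\end{thm}

Large branching is needed for accuracy close to perfect. It is not needed for a separation.

\begin{thm}\label{thm-four}
Let $r=K=2$ and $(p_0,p_1,p_2)=(4a^2,5a^2,5a^2+7a)$, where $a$ is a sufficiently large constant. There is $c>0$ such that $\Err_2^{\le c\log^2n}\ge\frac12-o(1)$, while some polynomial-time estimator $f$ has $\Err_2(f)\le\frac12-c+o(1)$.
\end{thm}

\begin{remark}
The model has the two features usually required of a natural problem. It is invariant under permutations of the vertices, and the algorithm tolerates noise. Indeed, resample each pair with a fixed probability $\tau<1$ from $\mathrm{Ber}(\mu_0/n)$. This gives a model of the same form, in which all $\rho_j$ are multiplied by one factor in $[(1-\tau)^2/2,1]$. So Theorem~\ref{MAIN-THM} persists if $\rho\ge2C/(1-\tau)^2$.
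\end{remark}

\begin{remark}
By Theorem~\ref{thm-lower} below, degree $o(\log^2n)$ fails at level $k\ge2$ whenever $\mu_k^2<p_0$. Theorem~\ref{MAIN-THM} gives efficient recovery at $\mu_k^2=Cp_0r^{1-k}$. Thus logarithmic degree misplaces the algorithmic threshold by a factor of at least $r^{k-1}/C$. These statements concern estimation. We make no claim about testing against a product measure.
\end{remark}

\subsection{Other related works}

\textbf{Low-degree estimation.} Lower bounds for estimation were initiated by Schramm and Wein \cite{SW22}. Sohn and Wein \cite{SW25} proved that degree $n^\delta$ fails in the SBM when all nontrivial eigenvalues are below the KS threshold. Above the threshold, degree $O(\log n)$ achieves weak recovery \cite{HS17,SW25}. For the spiked Wigner model, \cite{MW25,Li26,FJSW26} show that polynomials cannot beat approximate message passing, for increasingly large degrees. Our lower bound is of a different kind, since it holds in a regime where efficient algorithms succeed.

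\textbf{Limits of the low-degree method.} Polynomials can be beaten by Gaussian elimination, by lattice reduction \cite{ZSWB22}, and by decoding algebraic codes. Counterexamples to formal versions of the testing conjecture are given in \cite{HW21,BHJK25,Mao26}. Further separations occur for robust subspace recovery \cite{JV26}, for the largest eigenvalue under a non-product null \cite{BHJK25}, and for broadcasting on a known tree \cite{KM22}. None of these concerns community detection in the SBM. We are also not aware of an earlier estimation problem of this type whose optimal degree was shown to be a power of $\log n$ greater than one.

\textbf{Hierarchical community detection.} Recursive partitioning is analyzed in \cite{LLB+22} and compared with bottom-up methods in \cite{DKGT23}, with an emphasis on exact recovery. Peel and Schaub \cite{PS20} observed that one level of a hierarchy can help the detection of another. We therefore regard Item~(3) of Theorem~\ref{MAIN-THM} as the expected part of the result. Its proof adapts the analysis of Gu\'edon and Vershynin \cite{GV16}.

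\subsection{Key challenges and technical innovations}

The main difficulty is that the first level is easy. Bounds in terms of joint cumulants \cite{SW22} sum a squared weight over all subgraphs. A long cycle carrying first-level signal has a polynomially large weight, so this sum is useless beyond degree of order $\log n$. Revealing the first level does not help either, because the second level then becomes easy at degree $O(\log n)$.

We use the dual certificates of \cite{SW25}, but construct the certificate from the finest level to the coarsest. At each level we keep the terms of small total weight and pass the others on. A term that is passed on has many vertices at which a coarser level must intervene. At the next step these vertices force many cycles, so the term either has small weight or is longer by a factor of $\log n$. After the last step, the remaining terms exceed the degree and vanish. Supercritical cycles never enter the certificate unless their weight is paid for.

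For the upper bound we use self-avoiding paths \cite{Mas14,HS17}, together with a device of Chen, Ding, Gong and Li \cite{CDGL25}. They join nearby vertices of a tree by long paths to supply community information, and obtain a statistic of degree $\omega(\log n)$ for testing graph correlation. We attach such paths to every edge of a path and repeat this recursively. The second moment is then computed by a finite transfer operator.

\subsection{Discussions and perspectives}

\underline{General block models.} It is natural to ask whether, in every fixed SBM, the accuracy of efficient algorithms is attained at some polylogarithmic degree. Theorem~\ref{MAIN-THM} shows that the exponent would have to grow with the number of communities.

\underline{Sharp constants.} The condition $\mu_k^2<p_0$ approaches the KS condition $\mu_k^2<\mu_0$ as $p_K/p_0\to1$. In contrast, we have not optimized $C$, and the exact thresholds at which each power of $\log n$ suffices remain open.

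\subsection{Notation and paper organization}

Write $q=r^K$. A kernel on $\G\times\G$ is viewed as an operator on $L^2(\G)$ with the uniform probability measure. Products and powers of kernels are operator products, $\odot$ is the entrywise product, and $\tr\Gamma=\E_y\Gamma(y,y)$. Set
\[
\Pi_j(x,y)=r^j\mathbf 1\{x\wedge y\ge j\},\qquad\Psi_0=1,\qquad\Psi_j=\Pi_j-\Pi_{j-1}.
\]
The $\Psi_j$ are mutually orthogonal projections, of ranks $m_0=1$ and $m_j=r^j-r^{j-1}$. By \eqref{eq-mu},
\begin{equation}\label{eq-Q}
Q(x,y):=p_{x\wedge y}=\sum_{j=0}^K\mu_j\Psi_j(x,y),\qquad\mu_1>\dots>\mu_K>\mu_{K+1}:=0 .
\end{equation}
For a multilinear polynomial and a set $F$ of its variables, $\partial_F$ is the mixed derivative in these variables. The cycle rank of a graph is its number of edges, minus its number of vertices, plus its number of components. For a matrix, $\|\cdot\|_1$ is the sum of the absolute values of its entries. Asymptotics are as $n\to\infty$ with the model fixed, and $C_K$ denotes constants depending only on $K$.

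Section~\ref{sec:main} constructs the estimator and reduces Theorem~\ref{MAIN-THM} to three statements. These are proved in Sections~\ref{sec:lower}, \ref{sec:upper} and \ref{sec:alg}. Appendix~\ref{app:graphs} contains two lemmas on graphs, and Appendix~\ref{app:supp} contains the remaining proofs, including that of Theorem~\ref{thm-four}.

\section{Main results and discussions}\label{sec:main}

\subsection{On the assumptions of parameters}

The region \eqref{eq-assumption} has nonempty interior. Given $\rho$ and $r>2\rho$, take $p_0>2K^2\rho r^{K+1}$ and set
\[
\mu_j=\sqrt{\tfrac32\rho p_0r^{1-j}},\qquad p_j=p_{j-1}+r^j(\mu_j-\mu_{j+1}).
\]
Then $\rho_j=\frac32\rho$ and $p_K-p_0\le\sum_jr^j\mu_j<p_0$. We always take $C\ge4$. Since $\mu_{j+1}^2/\mu_j^2=\rho_{j+1}/(r\rho_j)$, assumption \eqref{eq-assumption} then gives
\begin{equation}\label{eq-gap}
\mu_{j+1}\le\mu_j/2\qquad(1\le j\le K).
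\end{equation}

\subsection{Construction of nested paths}

Let $\ell=\lceil\log_2n\rceil$.

\begin{DEF}\label{def-nested}
We define graphs $\mathbf P_j,\mathbf B_j$, each with two terminals, and multilinear polynomials $T_j,\Phi_j$ in variables $z_e$ indexed by their edges. The graph $\mathbf B_0$ consists of the terminals alone, and $\Phi_0=T_0=1$. For $j\ge1$:
\begin{enumerate}
\item[(1)] $\mathbf P_j$ is a path of $\ell$ edges between the terminals, with a new copy of $\mathbf B_{j-1}$ glued to the two ends of each edge. These $\ell$ edges have \emph{rank} $j$. An edge together with its copy of $\mathbf B_{j-1}$ is a \emph{step}. The polynomial $T_j$ is the product over the steps of $z_e\Phi_{j-1}$.
\item[(2)] $\mathbf B_j$ is the union of copies of $\mathbf P_1,\dots,\mathbf P_j$ that share only their terminals, and $\Phi_j=T_0+T_1+\dots+T_j$.
\end{enumerate}
\end{DEF}

By induction, $\mathbf B_k$ has $O(\ell^k)$ vertices and maximum degree at most $2^k$, and $\deg\Phi_k\le2\ell^k$. Let $b_j=\sum_{l<j}\mu_lm_l$. For an injection $\varphi:V(\mathbf B_k)\to[n]$ sending the terminals to $1$ and $2$, and an edge $e$ of rank $j$, put
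\begin{equation}\label{eq-def-f}
z_e^\varphi=\frac{nA_{\varphi(e)}-b_j}{\mu_jr^{j-1}},\qquad f_k(A)=\E_\varphi\big[\Phi_k(z^\varphi)\big],
\end{equation}
where $\E_\varphi$ is the average over all such injections.

\subsection{Lower and upper bounds}

The lower bound does not require \eqref{eq-assumption}.

\begin{thm}\label{thm-lower}
Let $1\le j_1<\dots<j_h=k\le K$ satisfy
\begin{equation}\label{eq-chain}
\mu_{j_t}^2\,r^{j_{t-1}-1}<p_0\qquad\mbox{for }2\le t\le h .
\end{equation}
Then there is $c>0$ such that $\Err_k^{\le c\log^hn}\ge1-1/r-o(1)$.
\end{thm}

\begin{thm}\label{thm-upper}
Assume \eqref{eq-assumption} with $\rho$ sufficiently large in terms of $K$. Then $\Err_k(r^{-k}f_k)\le C_K/\rho+o(1)$ for all $k\le K$.
\end{thm}

\begin{thm}\label{thm-alg}
Assume $p_K\le2p_0$, \eqref{eq-gap}, and $\rho_1,\dots,\rho_k\ge\rho$, with $\rho$ sufficiently large in terms of $K$. A polynomial-time algorithm outputs a partition matrix $\widehat X^{(k)}$ such that, with probability $1-o(1)$,
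\[
\|\widehat X^{(k)}-X^{(k)}\|_1\le C_K\rho^{-1/2}n^2r^{-k}.
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{MAIN-THM}]
For $j_t=t$, condition \eqref{eq-chain} reads $\rho_t<r$, so Theorem~\ref{thm-lower} gives Item~(1). Item~(2) follows from Theorem~\ref{thm-upper}. For Item~(3), apply Theorem~\ref{thm-alg} after relabeling the vertices uniformly at random, so that all off-diagonal entries have the same expected error.
\end{proof}

\subsection{Discussions}

We give the intuition for $k=2$; it is not used in the proofs. A path of length $t$ between vertices $1$ and $2$ carries squared signal about $(\mu_2^2/p_0)^t/n$ on the second level, which is never large. If we keep only the edges inside first-level blocks, the noise drops by a factor of $r$. The squared signal becomes about $\rho_2^t/n$, and a path of length $\Theta(\log n)$ suffices.

A polynomial, however, has to find out which edges lie inside a first-level block. For one edge this takes another path of length $\Theta(\log n)$. It must be done for a positive fraction of the edges, which gives degree $\Theta(\log^2n)$. An algorithm computes the first level once and reuses it, so its costs add rather than multiply.

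\section{Proof of the degree lower bound}\label{sec:lower}

For $\xi\in\G$, let $\chi_\xi(x)=\exp(2\pi\mathrm i\langle\xi,x\rangle/r)$. Let $\lev\xi$ be the last index at which $\xi$ is nonzero, with $\lev0=0$. The elements of level less than $j$ form a subgroup of order $r^{j-1}$, and $\Psi_j(x,y)=\sum_{\lev\xi=j}\chi_\xi(x-y)$. In this section we establish the following estimate.

\begin{proposition}\label{prop-corr}
Assume \eqref{eq-chain}. There is $c>0$ such that for all $\zeta$ of level $k$ and all polynomials $f$ of degree at most $c\log^hn$,
\[
\big|\E[\chi_\zeta(\sigma_2-\sigma_1)f(A)]\big|^2\le n^{-1/2+o(1)}\,\E[f(A)^2].
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
Evaluate all kernels at $(\sigma_1,\sigma_2)$, so that $r^kX^{(k)}_{1,2}=\Pi_k$. Let $f$ be the $L^2$ projection of $\Pi_k$ onto polynomials of degree at most $c\log^hn$. Then $\E f^2\le r^k$, and summing over $\zeta$ gives $\E[f\Psi_k]=o(1)$. Since $\E[\Pi_k\Psi_k]=\E\Psi_k^2=m_k$, Cauchy--Schwarz yields $\E(f-\Pi_k)^2\ge m_k-o(1)$. Divide by $r^k$.
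\end{proof}

\subsection{Reduction to flows}

Let $\nu=\frac{p_0}n(1-\frac{p_K}n)$ and $Y_{u,v}=(A_{u,v}-\mu_0/n)/\sqrt\nu$. Given $\sigma$, these variables are independent, have variance at least $1$, and have means
\[
M_{u,v}=\sum_{\xi\ne0}w_\xi\chi_\xi(\sigma_u-\sigma_v),\qquad w_\xi=\frac{\mu_{\lev\xi}}{n\sqrt\nu}.
\]
Every polynomial in $A$ is a multilinear polynomial in $Y$ of no larger degree. Expanding such a polynomial around $M$ gives
\begin{equation}\label{eq-norm}
\E[f(Y)^2]\ge\sum_F\E\big[(\partial_Ff(M))^2\big],
\end{equation}
where $F$ ranges over all edge sets on $[n]$.

A \emph{flow} $\beta$ is an edge set together with a nonzero value $\beta_{uv}=-\beta_{vu}\in\G$ on each edge. We write $|\beta|$ for its number of edges, $w(\beta)$ for the product of $w_{\beta_{uv}}$ over its edges, and $\dv\beta(u)=\sum_v\beta_{uv}$. We write $\beta\subset\alpha$ if $\beta$ is a restriction of $\alpha$. For $\gamma\in\G^n$ put $\chi_\gamma(\sigma)=\prod_u\chi_{\gamma(u)}(\sigma_u)$. Then
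\begin{equation}\label{eq-monomial}
\prod_{e\in F}M_e=\sum_{\beta\text{ on }F}w(\beta)\chi_{\dv\beta}(\sigma).
\end{equation}
Fix $\zeta$ of level $k$, and let $\gamma$ equal $\zeta$ at vertex $1$, $-\zeta$ at vertex $2$, and $0$ elsewhere. Call a flow $\alpha$ \emph{exact} if $\dv\alpha=\gamma$. The next lemma is the certificate method of \cite{SW25} in our setting.

\begin{lemma}\label{lem-certificate}
Let $\mathsf u$ be a real function on flows with $\sum_{\beta\subset\alpha}\mathsf u(\beta)=1$ for every exact $\alpha$ with $|\alpha|\le D$. Then every multilinear $f$ of degree at most $D$ satisfies
\[
\big|\E[\chi_{-\gamma}(\sigma)f(Y)]\big|^2\le\E[f(Y)^2]\sum_{|\beta|\le D}q^{\operatorname{cyc}(\beta)}\mathsf u(\beta)^2w(\beta)^2,
\]
where $\operatorname{cyc}(\beta)$ is the cycle rank of the graph of $\beta$.
\end{lemma}

\begin{proof}
Let $U_F=\sum_{\beta\text{ on }F}\mathsf u(\beta)w(\beta)\chi_{\dv\beta-\gamma}(\sigma)$. If $f$ is the monomial of an edge set $E$ with $|E|\le D$, then \eqref{eq-monomial} gives
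\[
\sum_{|F|\le D}\E[U_F\,\partial_Ff(M)]=\sum_{\alpha\text{ exact on }E}w(\alpha)\sum_{\beta\subset\alpha}\mathsf u(\beta)=\E[\chi_{-\gamma}(\sigma)f(Y)].
\]
By linearity the two ends agree for all $f$ of degree at most $D$. At most $q^{\operatorname{cyc}(F)}$ flows on $F$ have a given divergence, because their values outside a spanning forest determine them. Orthogonality of characters therefore gives $\E|U_F|^2\le q^{\operatorname{cyc}(F)}\sum_{\beta\text{ on }F}\mathsf u(\beta)^2w(\beta)^2$. Conclude by Cauchy--Schwarz and \eqref{eq-norm}.
\end{proof}

\subsection{Construction of the certificate}

We first fix constants. Let $\Delta=2+2\sum_{\xi\ne0}\mu_{\lev\xi}^2/p_0$. By \eqref{eq-chain}, there is $\kappa\in(0,1)$ such that for large $n$,
\begin{equation}\label{eq-weights}
\sum_{\xi\ne0}nw_\xi^2\le\Delta,\qquad r^{j_{t-1}-1}\max_{\lev\xi\ge j_t}nw_\xi^2\le\kappa\quad(2\le t\le h).
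\end{equation}
Here we used that $\mu_j$ decreases in $j$. By the entropy bound for binomial sums, we can choose $\eta\in(0,1/2)$ such that
\begin{equation}\label{eq-eta}
\sum_{i\le\eta m}\binom mi(\Delta/\kappa)^i\le\kappa^{-m}\qquad\mbox{for all }m\ge1 .
\end{equation}
Set $L=\log n/(2\log\Delta)$ and $D=\lfloor L(\eta L/2)^{h-1}\rfloor$.

Call a vertex \emph{inner} if it is neither $1$ nor $2$. A graph is \emph{admissible} if it is connected, has an edge at vertex $1$, and has no inner vertex of degree $1$. Its \emph{excess} $z$ is its number of edges minus its number of inner vertices. A \emph{thread} is a maximal path, possibly closed, whose interior vertices are inner and have degree $2$. The elementary properties of these notions are collected in Lemma~\ref{lem-threads}.

\begin{DEF}
For $1\le t\le h$, let $\mathcal L_t$ be the family of flows $\beta$ on admissible graphs such that all values have level at least $j_t$, and $\lev\dv\beta(v)<j_t$ at every inner vertex $v$ of degree $2$.

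For $t\ge2$, a \emph{turn} of $\beta\in\mathcal L_t$ is an inner vertex $v$ of degree $2$ with $\lev\dv\beta(v)\ge j_{t-1}$. We call $\beta\in\mathcal L_t$ \emph{$t$-cheap} if $z(\beta)\ge|\beta|/L$, or if $t\ge2$ and $\beta$ has fewer than $\eta|\beta|$ turns.
\end{DEF}

If two restrictions of a flow belong to $\mathcal L_t$, then so does their union. Indeed, an inner vertex of degree $2$ in the union has both its edges in one of them. Hence the union $\core_t\alpha$ of all members of $\mathcal L_t$ contained in $\alpha$ is either empty or in $\mathcal L_t$.

Let $R_{h+1}\equiv1$. For $t=h,h-1,\dots,1$, define functions on flows by
\begin{align*}
\phi_t(\alpha)&=R_{t+1}(\core_t\alpha)\,\mathbf 1\{\core_t\alpha\ne\emptyset\},\\
c_t(\beta)&=\sum_{\beta'\subset\beta}(-1)^{|\beta|-|\beta'|}\phi_t(\beta'),\\
R_t(\alpha)&=\sum_{\beta\subset\alpha:\ \beta\in\mathcal L_t\text{ not }t\text{-cheap}}c_t(\beta).
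\end{align*}
Our certificate is
\[
\mathsf u(\beta)=\sum_{t=1}^hc_t(\beta)\,\mathbf 1\{\beta\in\mathcal L_t\text{ is }t\text{-cheap}\}.
\]

\begin{lemma}\label{lem-coeff}
The function $c_t$ is supported on $\mathcal L_t$, and there $|c_t(\beta)|\le64^{hz(\beta)}$.
\end{lemma}

\begin{proof}
We have $c_t(\emptyset)=0$. A nonempty $\beta\notin\mathcal L_t$ has an edge outside $\core_t\beta$. Adding this edge to a restriction $\beta'$ does not change $\core_t\beta'$, so the terms of $c_t(\beta)$ cancel in pairs.

Now let $\beta\in\mathcal L_t$ have excess $z$. It has at most $3z$ threads, and each admissible subgraph is a union of threads. So $\phi_t(\beta')$ depends only on which threads lie entirely in $\beta'$. The signs of the proper subsets of one thread sum to $-1$. Thus $c_t(\beta)$ is a signed sum of at most $8^z$ values of $\phi_t$. For $t<h$, each of these is a sum of at most $8^z$ values $c_{t+1}(\beta'')$ with $\beta''\subset\beta$ admissible, and $z(\beta'')\le z$. Downward induction gives $|c_t(\beta)|\le64^{(h-t+1)z}$.
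\end{proof}

\begin{lemma}\label{lem-growth}
If $\beta\in\mathcal L_t$ is not $t$-cheap and $c_t(\beta)\ne0$, then $|\beta|>L(\eta L/2)^{h-t}$.
\end{lemma}

\begin{proof}
Since $\beta$ is not $t$-cheap, $|\beta|>Lz(\beta)\ge L$. This settles $t=h$. Let $t<h$. As $c_t(\beta)\ne0$, the function $R_{t+1}$ is nonzero on some restriction of $\beta$. Hence there is $\beta'\subset\beta$ in $\mathcal L_{t+1}$ that is not $(t+1)$-cheap and has $c_{t+1}(\beta')\ne0$.

The flow $\beta'$ has at least $\eta|\beta'|$ turns, and at each of them $\dv\beta'$ has level at least $j_t$. Such a vertex cannot have degree $2$ in $\beta$, since $\beta\in\mathcal L_t$. So $\beta$ has at least $\eta|\beta'|$ inner vertices of degree at least $3$. Lemma~\ref{lem-threads} gives $2z(\beta)\ge\eta|\beta'|$, and therefore $|\beta|>(\eta L/2)|\beta'|$. Apply the induction hypothesis to $\beta'$.
\end{proof}

\begin{lemma}\label{lem-identity}
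If $\alpha$ is exact and $|\alpha|\le D$, then $\sum_{\beta\subset\alpha}\mathsf u(\beta)=1$.
\end{lemma}

\begin{proof}
Keep the edges of $\alpha$ whose values have level at least $j_t$, and let $\alpha^t$ be the component of vertex $1$. It is nonempty because $\lev\dv\alpha(1)=k\ge j_t$. At each inner vertex of $\alpha^t$, the kept values cancel the discarded ones, so $\dv\alpha^t$ has level less than $j_t$. In particular such a vertex does not have degree $1$, and $\alpha^t\in\mathcal L_t$.

Every member of $\mathcal L_t$ or $\mathcal L_{t+1}$ contained in $\alpha$ is contained in $\alpha^t$. Hence $\core_t\alpha=\alpha^t$ and $\phi_t(\alpha)=R_{t+1}(\alpha)$. By M\"obius inversion and Lemma~\ref{lem-coeff},
\[
R_{t+1}(\alpha)=\sum_{\beta\subset\alpha}c_t(\beta)=\sum_{\beta\subset\alpha:\ \beta\in\mathcal L_t\text{ is }t\text{-cheap}}c_t(\beta)+R_t(\alpha).
\]
Summing over $t$ gives $1=\sum_{\beta\subset\alpha}\mathsf u(\beta)+R_1(\alpha)$. Finally, $R_1(\alpha)=0$ by Lemma~\ref{lem-growth} and the choice of $D$.
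\end{proof}

\subsection{Estimation of the norm}

\begin{lemma}\label{lem-cheap}
Let $n$ be large, and let $F$ be admissible with $m$ edges and excess $z$. For each $t$, the sum of $w(\beta)^2$ over $t$-cheap flows $\beta\in\mathcal L_t$ on $F$ is at most $n^{-m+z/2}$.
\end{lemma}

\begin{proof}
If $z\ge m/L$, then by \eqref{eq-weights} the sum over all flows on $F$ is at most $(\Delta/n)^m\le n^{-m}\Delta^{Lz}=n^{-m+z/2}$.

Otherwise we may assume $t\ge2$, and each cheap flow has $i<\eta m$ turns. Fix the set of turns and sum $n^mw(\beta)^2$ by choosing the values in order along each thread. The first edge of a thread, and each edge following a turn, contributes at most $\Delta$. For any other edge, the preceding value determines the new one up to an element of level less than $j_{t-1}$. This leaves at most $r^{j_{t-1}-1}$ values, all of level at least $j_t$, so the edge contributes at most $\kappa$.

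There are at most $3z$ threads, so the total is at most $\kappa^m(\Delta/\kappa)^{3z+i}$. Summing over the set of turns with \eqref{eq-eta} gives $(\Delta/\kappa)^{3z}\le n^{z/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-corr}]
By Lemma~\ref{lem-threads}, $\operatorname{cyc}\le z$, and there are at most $n^{m-z}(4D)^{10z}$ admissible graphs with $m\le D$ edges and excess $z$. Lemmas~\ref{lem-coeff} and \ref{lem-cheap} now give
\[
\sum_{|\beta|\le D}q^{\operatorname{cyc}(\beta)}\mathsf u(\beta)^2w(\beta)^2\le h^2D\sum_{z\ge1}\Big(\frac{q\,64^{2h}(4D)^{10}}{\sqrt n}\Big)^z=n^{-1/2+o(1)},
\]
because $D=\Theta(\log^hn)$. Combine this with Lemmas~\ref{lem-certificate} and \ref{lem-identity}.
\end{proof}

\section{Estimation of first and second moments}\label{sec:upper}

Throughout this section we assume \eqref{eq-assumption} with $\rho$ large in terms of $K$. We write $\approx$ for equality up to $O(n^{-c})$, for some constant $c>0$. All kernels act on spaces of fixed finite dimension, so the choice of norm does not matter.

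\begin{proposition}\label{prop-moments}
The polynomial $f_k$ in \eqref{eq-def-f} satisfies:
\begin{enumerate}
\item[(1)] $\E[f_k\mid\sigma_1,\sigma_2]\approx\Pi_k(\sigma_1,\sigma_2)$;
\item[(2)] $\E[f_k^2]\le(1+C_K/\rho)r^k+o(1)$.
\end{enumerate}
\end{proposition}

Since $\Err_k(r^{-k}f_k)=r^{-k}\E(f_k-\Pi_k)^2$ and $\E\Pi_k^2=r^k$, Theorem~\ref{thm-upper} follows at once.

Given the labels, a variable $z_e^\varphi$ of rank $j$ has mean $\Theta_j=(Q-b_j)/(\mu_jr^{j-1})$, evaluated at the labels of its ends. We need two facts about this kernel, proved in Appendix~\ref{app:supp}.

\begin{lemma}\label{lem-kernel}
For $1\le j\le K$:
\begin{enumerate}
\item[(1)] $S_j:=\Theta_j\odot\Pi_{j-1}$ equals $\sum_{l\ge j}(\mu_l/\mu_j)\Psi_l$. In particular, $S_j$ has operator norm $1$, and $S_j^i=\Psi_j+O(2^{-i})$ for $i\ge1$.
\item[(2)] For every $x$, the average of $\Theta_j(x,y)^2$ over all $y$ with any given first $j-1$ digits is at most $2K^2r$.
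\end{enumerate}
\end{lemma}

\subsection{Proof of Item (1)}

Let $g_j(x,y)$ be the mean of $T_j$ when the terminals have labels $x,y$ and the other labels are independent and uniform. Then $g_0=1$ and
\[
g_j=\big(\Theta_j\odot(g_0+\dots+g_{j-1})\big)^\ell .
\]
If $g_l\approx\Psi_l$ for $l<j$, the kernel in parentheses is $\approx S_j$. As $S_j$ has norm $1$ and $\ell=\lceil\log_2n\rceil$, we obtain
\begin{equation}\label{eq-mean}
g_j\approx S_j^\ell\approx\Psi_j .
\end{equation}
Item~(1) follows by summing over $0\le j\le k$.

\subsection{Comparison with a two-replica model}

Put $\delta=n^{-1/2}$ and $\lambda_j=1/(\rho_jr^{j-1})$, and write $\lambda_e=\lambda_j$ for an edge of rank $j$. We define two arrays $z,z'$ on the edges of $\mathbf B_k$.

Each non-terminal vertex is independently \emph{pinned} with probability $\delta$. A pinned vertex gets one uniform label, used by both arrays. An unpinned vertex gets two independent uniform labels, one for each array. On an edge $e$ of rank $j$, let $z_e$ and $z'_e$ be the values of $\Theta_j$ at the respective labels. If both ends of $e$ are pinned, add to $z_e$ and $z'_e$ one common centered Gaussian of variance $2^{k+3}\lambda_j/\delta$, independently over the edges.

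Let $\overline M=\E[\Phi_k(z)\Phi_k(z')]$ when both terminals are pinned, with independent uniform labels.

\begin{lemma}\label{lem-compare}
We have $\E[f_k^2]\le(1+o(1))\overline M$.
\end{lemma}

\begin{proof}
Write $V=V(\mathbf B_k)$. Consider pairs $(W,F)$, where $W\subset V$ contains the terminals and $F$ is a set of edges of $\mathbf B_k$ inside $W$. Put $v=|W|-2$. Let $g_{W,F}$ be the derivative $\partial_F\Phi_k$, evaluated at the array of means and averaged over the labels outside $W$. Conditioning on the pinned set and expanding in the Gaussians,
\begin{equation}\label{eq-Mbar}
\overline M=\sum_{W,F}\delta^v(1-\delta)^{|V|-|W|}\prod_{e\in F}\frac{2^{k+3}\lambda_e}\delta\ \|g_{W,F}\|_2^2 .
\end{equation}

We expand $\E[f_k^2]$ in the same way. The overlap of two independent injections $\varphi,\varphi'$ is a bijection $\iota:W\to W'$ fixing the terminals. A given $\iota$ has probability at most $(2/n)^v$. If $\varphi(e)=\varphi'(e')$, then given the labels, $z^\varphi_e$ and $z^{\varphi'}_{e'}$ have covariance between $0$ and $2n\sqrt{\lambda_e\lambda_{e'}}$. Here we used $p_K\le2p_0$. The labels outside the overlap are independent. By multilinearity and Cauchy--Schwarz, the contribution of $\iota$ is therefore at most
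\[
\sum_F\sqrt{a(W,F)\,a(W',\iota F)},\qquad a(W,F):=(2/n)^v\prod_{e\in F}(2n\lambda_e)\ \|g_{W,F}\|_2^2,
\]
where $F$ ranges over the edge sets inside $W$ that $\iota$ maps to edge sets.

Let $s$ be the number of components of the graph $(W,F)$ that contain no terminal. This graph has at most $|V|^s2^{k|F|}$ embeddings into $\mathbf B_k$ fixing the terminals. Using $\sqrt{aa'}\le(a+a')/2$ and symmetry, we get
\begin{equation}\label{eq-second}
\E[f_k^2]\le\sum_{W,F}|V|^s2^{k|F|}a(W,F).
\end{equation}
After the terminals are identified, $(W,F)$ has cycle rank $|F|-v+s$. By Lemma~\ref{lem-cycles}, this lies between $0$ and $|F|/\ell$. Apart from the factor $(1-\delta)^{|V|-|W|}=1-o(1)$, each term of \eqref{eq-second} is thus the corresponding term of \eqref{eq-Mbar} multiplied by
\[
|V|^s\,2^{v-2|F|}\,n^{(|F|-v)/2}\le\Big(\frac{2|V|}{\sqrt n}\Big)^s2^{-|F|}\,n^{|F|/(2\ell)}\le1 .\qedhere
\]
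\end{proof}

\subsection{Proof of Item (2)}

The \emph{state} of a vertex is an element $x\in\G$ if it is pinned, and a pair $(x,x')\in\G^2$ otherwise. For $P=T_j$ or $P=\Phi_j$, let $\mathcal M_P$ be the expectation of $P(z)P(z')$, as a function of the states of the two terminals.

\begin{lemma}\label{lem-transfer}
For $0\le j\le k$ there are positive semidefinite kernels $\Gamma_j^x$, $x\in\G$, not depending on $n$, such that
\begin{align*}
\mathcal M_{T_j}\big((x,x'),(y,y')\big)&\approx\Psi_j(x,y)\Psi_j(x',y'),\\
\mathcal M_{T_j}\big(x,(y,y')\big)&\approx\Gamma_j^x(y,y'),\\
\mathcal M_{T_j}(x,y)&\approx\tr(\Gamma_j^x\Gamma_j^y).
\end{align*}
Moreover $\Psi_j\Gamma_j^x\Psi_j=\Gamma_j^x$ and $\tr\Gamma_j^x=\theta_jm_j$, where $1\le\theta_j\le1+C_K/\rho$.
\end{lemma}

\begin{proof}
We induct on $j$. For $j=0$ take $\Gamma_0^x=1$. Let $j\ge1$.

\textbf{Step 1: consequences of the induction hypothesis.} The construction is invariant under all bijections of $\G$ that preserve $x\wedge y$. These act transitively on pairs with a given value of $x\wedge y$. Hence $\E_x\Gamma_l^x$ is a linear combination of $\Psi_0,\dots,\Psi_K$, and so equals $\theta_l\Psi_l$. It follows that $\E_y\tr(\Gamma_l^x\Gamma_l^y)=\theta_l^2m_l$.

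Given the pinned set, its labels and the Gaussians, the two arrays are generated independently by the same rule. Thus $\mathcal M_{T_l}(x,(y,y'))=\E[H(y)H(y')]$ for a random function $H$ with mean $g_l(x,\cdot)$. By \eqref{eq-mean}, the kernel $\Gamma_l^x(y,y')-\Psi_l(x,y)\Psi_l(x,y')$ is a limit of covariance kernels, and so is positive semidefinite. In particular $\theta_l\ge1$. Let $V^x$ be the sum of these kernels over $l<j$. Then $V^x(y,y)$ depends only on the first $j-1$ digits of $y$, and
\begin{equation}\label{eq-trV}
\tr V^x=\sum_{l<j}(\theta_l-1)m_l\le r^{j-1}\max_{l<j}(\theta_l-1).
\end{equation}
The summands of $\Phi_{j-1}$ are independent given the terminal states. Therefore
\begin{align}
\mathcal M_{\Phi_{j-1}}\big((x,x'),(y,y')\big)&\approx\Pi_{j-1}(x,y)\Pi_{j-1}(x',y'),\nonumber\\
\mathcal M_{\Phi_{j-1}}\big(x,(y,y')\big)&\approx\Pi_{j-1}(x,y)\Pi_{j-1}(x,y')+V^x(y,y'),\nonumber\\
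\mathcal M_{\Phi_{j-1}}(x,y)&\approx N(x,y),\qquad\mbox{where }\E_yN(x,y)=\sum_{l<j}\theta_l^2m_l .\label{eq-N}
\end{align}
The kernel $N$ is symmetric and does not depend on $n$. It is nonnegative, being a limit of second moments.

\textbf{Step 2: the transfer operator.} The kernel of one step of $\mathbf P_j$ is
\[
\big(\Theta_j\otimes\Theta_j+2^{k+3}\lambda_j\delta^{-1}\mathbf 1\{\text{both ends pinned}\}\big)\odot\mathcal M_{\Phi_{j-1}},
\]
and $\mathcal M_{T_j}$ is its $\ell$-th power with respect to the law of the state of a vertex. Identify the $L^2$ space of this law isometrically with $L^2(\G^2)\oplus L^2(\G)$. This multiplies the unpinned, mixed and pinned blocks of a kernel by $1-\delta$, $\sqrt{\delta(1-\delta)}$ and $\delta$, respectively. The step becomes
\[
\begin{pmatrix}\mathcal S_n&\sqrt\delta\,\mathcal B_n^*\\ \sqrt\delta\,\mathcal B_n&\mathcal A_n\end{pmatrix},\qquad\mathcal S_n\approx S_j\otimes S_j,\qquad\mathcal A_n\approx\mathcal A:=2^{k+3}\lambda_jN,\qquad\mathcal B_n\approx\mathcal B,
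\]
where $\mathcal B$ has kernel
\[
\mathcal B^x(y,y')=S_j(x,y)S_j(x,y')+\Theta_j(x,y)V^x(y,y')\Theta_j(x,y').
\]
The kernel $\mathcal A$ is symmetric and nonnegative with constant row averages, so its norm equals this average. For $\rho$ large we have $\theta_l\le2$ for $l<j$, and the norm is
\[
a=2^{k+3}\lambda_j\sum_{l<j}\theta_l^2m_l\le2^{k+5}/\rho\le1/4 .
\]

Expand the $\ell$-th power according to the number $i$ of off-diagonal factors. The terms with a given $i$ have total norm $O((C'\ell\sqrt\delta)^i)$, for a constant $C'$. Also $\|\mathcal A_n^\ell\|\le3^{-\ell}\le n^{-3/2}$. After undoing the scaling, the three blocks are therefore given, up to $\approx$, by the terms with $i=0,1,2$:
\[
(S_j\otimes S_j)^\ell,\qquad\sum_{i_1+i_2=\ell-1}\mathcal A^{i_1}\mathcal B(S_j\otimes S_j)^{i_2},\qquad\sum_{i_1+i_2+i_3=\ell-2}\mathcal A^{i_1}\mathcal B(S_j\otimes S_j)^{i_2}\mathcal B^*\mathcal A^{i_3}.
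\]
Terms with $i_1$ or $i_3$ larger than $\ell/4$ are polynomially small in $n$. In all other terms $(S_j\otimes S_j)^{i_2}\approx\Psi_j\otimes\Psi_j$. So the blocks are $\approx\Psi_j\otimes\Psi_j$, $\mathcal R$ and $\mathcal R\mathcal R^*$, where
\[
\mathcal R=(I-\mathcal A)^{-1}\mathcal B\,(\Psi_j\otimes\Psi_j).
\]
Let $\Gamma_j^x(y,y')$ be the kernel of $\mathcal R$. It is a nonnegative combination, of total weight $(1-a)^{-1}$, of the positive semidefinite kernels $\Psi_j\mathcal B^{x'}\Psi_j$. This proves the three asymptotic formulas and the identity $\Psi_j\Gamma_j^x\Psi_j=\Gamma_j^x$. The trace of $\Gamma_j^x$ does not depend on $x$, by invariance, and $\theta_j\ge1$ as in Step 1.

\textbf{Step 3: the trace.} By Lemma~\ref{lem-kernel} and positive semidefiniteness,
\[
\tr(\Psi_j\mathcal B^x\Psi_j)\le m_j+\E_y\big[\Theta_j(x,y)^2V^x(y,y)\big]\le m_j+2K^2r\,\tr V^x .
\]
With \eqref{eq-trV} and $m_j\ge r^j/2$, this gives
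\[
\theta_j\le(1-a)^{-1}\Big(1+4K^2\max_{l<j}(\theta_l-1)\Big).
\]
As $a\le2^{K+5}/\rho$ and there are at most $K$ steps of induction, $\theta_j\le1+C_K/\rho$.
\end{proof}

The computation leading to \eqref{eq-N} applies equally to $\Phi_k$. It gives $\overline M\approx\sum_{l\le k}\theta_l^2m_l\le(1+C_K/\rho)^2r^k$. Together with Lemma~\ref{lem-compare}, this proves Item~(2) of Proposition~\ref{prop-moments}.

\section{The top-down algorithm}\label{sec:alg}

We use two standard results. First, by Grothendieck's inequality, if $Z$ is positive semidefinite with diagonal entries at most $1$, then
\[
|\langle B,Z\rangle|\le2\|B\|_{\infty\to1},\qquad\mbox{where }\|B\|_{\infty\to1}=\max_{x,y\in\{\pm1\}^n}x^\top By
\]
(see \cite{GV16}). Second, given a symmetric $0$--$1$ matrix with unit diagonal, one can find in polynomial time a partition matrix whose $\|\cdot\|_1$ distance to it is at most $4$ times the smallest possible \cite{CGW05}.

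\medskip
\noindent\textbf{Algorithm.} Assign each edge independently to a uniform round in $\{1,\dots,k\}$, and let $A^{(j)}$ be the adjacency matrix of round $j$. Let $\widehat X^{(0)}$ be the all-ones matrix. For $j=1,\dots,k$:
\begin{enumerate}
\item Put $t_j=(p_{j-1}+p_j)/2$. Let $B_{u,v}=\widehat X^{(j-1)}_{u,v}(kA^{(j)}_{u,v}-t_j/n)$ for $u\ne v$, and $B_{u,u}=0$.
\item Maximize $\langle B,Z\rangle$, within additive error $1$, over positive semidefinite $Z$ with entries in $[0,1]$.
\item Let $\widetilde X_{u,v}=\widehat X^{(j-1)}_{u,v}\mathbf 1\{Z_{u,v}>1/2\}$ for $u\ne v$, with unit diagonal. Round $\widetilde X$ to a partition matrix $\widehat X^{(j)}$ using \cite{CGW05}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm-alg}]
Define $\eta_j$ by $\|\widehat X^{(j)}-X^{(j)}\|_1=\eta_jn^2r^{-j}$, so that $\eta_0=0$. With probability $1-o(1)$, all blocks have $1+o(1)$ times their expected size and the graph has $O(n)$ edges. We show that if $\eta_{j-1}\le1$, then with probability $1-o(1)$,
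\begin{equation}\label{eq-recursion}
\eta_j\le C_K\rho^{-1/2}+15\eta_{j-1}+o(1).
\end{equation}
Iterating this proves the theorem for $\rho$ large.

Condition on the labels and on the earlier rounds. Let $\Omega$ be the set of ordered pairs $u\ne v$ with $\widehat X^{(j-1)}_{u,v}=1$, so $|\Omega|\le3n^2r^{1-j}$. Let $\overline B$ equal $(Q(\sigma_u,\sigma_v)-t_j)/n$ on $\Omega$ and $0$ elsewhere. The entries of $A^{(j)}$ above the diagonal are conditionally independent. They vanish on the $O(n)$ pairs used earlier, and otherwise have mean $Q(\sigma_u,\sigma_v)/(kn)+O(n^{-2})$. Hence $\|\E B-\overline B\|_1=O(1)$.

For fixed sign vectors, $x^\top(B-\E B)y$ is a sum of independent centered terms bounded by $2k$, with variance at most $24kp_0nr^{1-j}$. Also $\mu_j\le r^{-j}p_0$ by \eqref{eq-mu}, so $p_0r^{1-j}\ge\rho_j\ge1$. Bernstein's inequality and a union bound over $4^n$ pairs of sign vectors give, with probability $1-o(1)$,
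\[
\|B-\overline B\|_{\infty\to1}\le C_Kn\sqrt{p_0r^{1-j}}=C_Kn\mu_j\rho_j^{-1/2}.
\]
On $\Omega$, the entry $\overline B_{u,v}$ is positive if $X^{(j)}_{u,v}=1$ and negative otherwise. By \eqref{eq-gap}, its absolute value is at least $(p_j-p_{j-1})/(2n)\ge r^j\mu_j/(4n)$. Since $X^{(j)}$ is feasible in Step 2,
\[
\frac{r^j\mu_j}{4n}\sum_\Omega|Z_{u,v}-X^{(j)}_{u,v}|\le\langle\overline B,X^{(j)}-Z\rangle\le1+4\|B-\overline B\|_{\infty\to1}.
\]
So $\widetilde X$ and $X^{(j)}$ differ on at most $C_K\rho^{-1/2}n^2r^{-j}$ pairs in $\Omega$.

It remains to count the pairs outside $\Omega$ that lie in one block of level $j$. For a block $U$ of level $j-1$, let $U'$ be its largest intersection with a part of $\widehat X^{(j-1)}$. At least $|U|\,|U\setminus U'|$ ordered pairs in $U$ are separated by $\widehat X^{(j-1)}$. Thus
\begin{equation}\label{eq-misplaced}
\sum_U|U\setminus U'|\le(1+o(1))\eta_{j-1}n .
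\end{equation}
Each pair to be counted has an end in some $U\setminus U'$, so there are at most $3\eta_{j-1}n^2r^{-j}$ of them. Finally, $X^{(j)}$ is a partition matrix, so $\|\widehat X^{(j)}-X^{(j)}\|_1\le5\|\widetilde X-X^{(j)}\|_1$. This gives \eqref{eq-recursion}.
\end{proof}

\appendix

\section{Preliminary results on graphs}\label{app:graphs}

\begin{lemma}\label{lem-threads}
Let $F$ be an admissible graph with $m$ edges and excess $z$.
\begin{enumerate}
\item[(1)] We have $1\le z\le m$. There are at most $2z$ inner vertices of degree at least $3$, and the edges split into at most $3z$ threads.
\item[(2)] We have $\operatorname{cyc}(F)\le z$. Every admissible subgraph is a union of threads and has excess at most $z$.
\item[(3)] For $m\le D$, there are at most $n^{m-z}(4D)^{10z}$ admissible graphs on $[n]$ with these parameters.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum of $\deg(v)-2$ over inner vertices has nonnegative terms and equals $2z-\deg(1)-\deg(2)$. Hence $z\ge1$, and the number $b$ of inner vertices of degree at least $3$ is at most $2z$. Suppressing the inner vertices of degree $2$ leaves $z+b$ edges, one for each thread. This proves (1).

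The excess is the cycle rank of the graph obtained by identifying $1$ and $2$. So it is at least $\operatorname{cyc}(F)$ and does not increase on passing to admissible subgraphs. A proper nonempty part of a thread would create an inner vertex of degree $1$. This proves (2).

For (3), choose $b$ in at most $4D$ ways. Choose the two ends and the length of each thread in at most $(4D)^3$ ways. Then place the $m-z$ inner vertices in $[n]$.
\end{proof}

\begin{lemma}\label{lem-cycles}
For every edge set $F$ of $\mathbf B_k$, the cycle rank of $F$ after identifying the terminals is at most $|F|/\ell$.
\end{lemma}

\begin{proof}
For a piece with two terminals, let $m$ be the number of edges of $F$ in it and $y$ their cycle rank. Let $I$ indicate that these edges connect the terminals. We claim that $m\ge\ell(y+I)$ for each copy of $\mathbf P_j$, and induct on $j$.

A step consists of one edge in parallel with $\mathbf P_1,\dots,\mathbf P_{j-1}$. Let $b\in\{0,1\}$ indicate that this edge is in $F$. Let $i$ and $y'$ be the sums of $I$ and $y$ over the $j-1$ copies. The step has cycle rank $y'+\max\{i+b-1,0\}$, and by induction it has at least $\ell y'+\ell i+b$ edges of $F$. So $m\ge\ell y+I$ for the step. Cycle ranks add over the steps, and connecting the terminals of $\mathbf P_j$ requires all $\ell$ steps. This proves the claim.

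Once the terminals of $\mathbf B_k$ are identified, the cycle rank is the sum of $y+I$ over $\mathbf P_1,\dots,\mathbf P_k$.
\end{proof}

\section{Supplementary proofs}\label{app:supp}

\subsection{Proof of Lemma~\ref{lem-kernel}}

If $x\wedge y\ge j-1$, then $\Psi_l(x,y)=m_l$ for $l<j$, so $Q-b_j=\sum_{l\ge j}\mu_l\Psi_l$. For all other pairs, $\Psi_l(x,y)=0$ for $l\ge j$. Together with \eqref{eq-gap}, this proves Item~(1).

For Item~(2), note that $(\mu_jr^{j-1})^2=p_0\rho_jr^{j-1}\ge p_0\rho r^{j-1}$. If the given digits agree with those of $x$, the average of $(Q-b_j)^2$ is
\[
r^{j-1}\sum_{l\ge j}\mu_l^2m_l\le2Kp_0\rho r^j .
\]
Otherwise $Q-b_j=\sum_{1\le l<j}\mu_l(\Psi_l-m_l)$. We have $|\Psi_l-m_l|\le r^l$ and $(\mu_lr^l)^2=p_0\rho_lr^{l+1}\le2p_0\rho r^j$, so $(Q-b_j)^2\le2K^2p_0\rho r^j$. In both cases Item~(2) follows. \qed

\subsection{Proof of Theorem~\ref{thm-four}}

Here $\mu_2^2=49a^2/16<p_0$. Theorem~\ref{thm-lower} with $(j_1,j_2)=(1,2)$ gives the lower bound.

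For the algorithm we use the following case of the main theorem of Ding, d'Orsi, Hua and Steurer \cite{DDHS23}. There are constants $d_0,\eta_0,c_0>0$ and a polynomial-time algorithm with this property. Let $x\in\{\pm1\}^N$ be balanced, and join $u,v$ independently with probability $(1+\theta x_ux_v)d/N$, where $d\ge d_0$ and $1.2\le\theta^2d\le1.3$. Let an adversary change all edges incident to at most $\eta_0N$ vertices. Then the output $\widehat x\in\{\pm1\}^N$ satisfies $\E\langle\widehat x,x\rangle^2\ge c_0N^2$.

Let $N=2\lfloor n/4-n^{2/3}\rfloor$. With probability $1-o(1)$, each of the four communities has at least $N/2$ vertices. Using only the labels, choose $N/2$ vertices from each community, and group them into two sets $U_1,U_2$ according to the first level. The graph on $U_i$ has the law above, with
\[
d=\frac{N(p_1+p_2)}{2n},\qquad\theta=\frac{p_2-p_1}{p_2+p_1},\qquad\theta^2d\to\frac{49a}{40a+28}.
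\]
The hypotheses on $d$ and $\theta$ hold for large $a$.

Since $\rho_1\ge a^2/16$, Theorem~\ref{thm-alg} with $k=1$ returns a partition with $O(n^2/a)$ wrong pairs. By \eqref{eq-misplaced}, each first-level block has all but $O(n/a)$ of its vertices in one part. That part has only $O(n/a)$ other vertices, since each of them creates at least $n/3$ wrong pairs. Adjust the two largest parts, with as few changes as possible, to disjoint sets $\widehat U_1,\widehat U_2$ of size $N$. Up to their order, $|\widehat U_i\triangle U_i|=O(n/a)$, with an absolute implied constant.

Thus the graph on $\widehat U_i$, in a uniformly random vertex order, is a corruption of the graph on $U_i$ at $O(n/a)$ vertices. For large $a$, we may run the algorithm of \cite{DDHS23} on both sets. Estimate $X^{(2)}_{u,v}$ by $\frac12(1+c_0\widehat x_u\widehat x_v)$ if $u,v$ lie in the same $\widehat U_i$, and by $0$ otherwise. On $U_i$ the true value is $\frac12(1+x_ux_v)$, and
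\[
\E\sum_{u,v}\tfrac14(c_0\widehat x_u\widehat x_v-x_ux_v)^2\le\tfrac14(1-c_0^2)N^2 .
\]
The misplaced vertices add $O(n^2/a)$ to the total squared error. After a random relabeling of the vertices, $\Err_2\le\frac12(1-c_0^2)+O(1/a)+o(1)$. For large $a$, this is bounded away from $\frac12$. \qed

\end{document}
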